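\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the upper bound for avoidance couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bates and Sauermann
({\it Combin.~Probab.~Comput.~28}, 2019) that $k$ Bernoulli($p$) walkers
admit a $1$-avoidance coupling only if $p(1-p\log p)\le 1/k$. It follows that
at most $\lceil n-\log n\rceil$ simple random walkers on the complete graph
with $n$ vertices can be coupled so as never to collide. The proof records the
visits to one site as a word, erases the walkers from this word in random
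order, and counts descents.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Several walkers stand on a finite graph and move one after another, in a fixed
cyclic order. They form an \emph{avoidance coupling} if each of them, observed
alone, performs a simple random walk, and yet no two ever share a vertex.
Angel, Holroyd, Martin, Wilson, and Winkler \cite{AHMWW} introduced these
processes and asked how many walkers fit on the complete graph $K_n$, and on
the graph $K_n^*$ obtained from it by adding a loop at each vertex. On both
graphs there is room for $n/4$ walkers \cite{AHMWW,Feldheim}.

The best upper bound we know of is due to Bates and Sauermann \cite{BS}, and
it comes from watching a single vertex. On $K_n^*$, the visits of any one
walker to that vertex form an i.i.d.~Bernoulli($1/n$) sequence. Following
\cite{AHMWW}, a \emph{$1$-avoidance coupling} is a family of
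i.i.d.~Bernoulli($p$) sequences, updated in turn, of which at most one is in
state $1$ at any moment (see Definition \ref{coupling_defn}). Plainly $k$ such
sequences require $p\le 1/k$. The main theorem of \cite{BS} improves on this.

\begin{thm}[Bates--Sauermann]\label{bernoulli_thm}
Let $p\in(0,1)$, and suppose that $k$ Bernoulli($p$) walkers admit a
$1$-avoidance coupling. Then
\[
p(1-p\log p)\le \frac1k .
\]
\end{thm}

Logarithms are natural unless a base is shown. The case $p=1/n$ yields the
bound for complete graphs.

\begin{thm}[Bates--Sauermann]\label{complete_thm}
Let $n\ge3$. If $k$ walkers admit an avoidance coupling on $K_n$ or on
$K_n^*$, then $k\le\lceil n-\log n\rceil$.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem
\ref{bernoulli_thm}. As in \cite{BS}, we show that a walker who leaves state
$1$ and comes back after $b$ rounds away accounts for at least $1/b$ of a round
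in which nobody is in state $1$. Our contribution is a direct reason for this
inequality: erasing an entry of a word never increases the number of descents,
and erasing $y$ from $xyx$ decreases it. Erasing the walkers in random order
turns this observation into the weight $1/b$, with no induction or case
analysis. One expectation then finishes the proof.

Section \ref{background} describes earlier work and what we take from it.
Section \ref{proofs} contains the proofs and relies on no outside results.

\section{Background}\label{background}

\subsection{Constructions}
For $k$ a power of $2$, Angel \textit{et al.}~\cite{AHMWW} couple $k$ walkers
on $K_{2k}^*$, $K_{2k+1}^*$, and $K_{2k+1}$. They also show that a coupling on
$K_n^*$ gives one of the same size on $K_{n+1}^*$, and Feldheim
\cite{Feldheim} proves the loopless analogue. These facts give the lower bound
$n/4$ quoted above. If each move may depend only on the current positions, the
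constructions of \cite{AHMWW} for general $n$ have order $n/\log n$ walkers.
Graphs other than complete ones are treated by Infeld \cite{Infeld} and by
Bates and Podder \cite{BP}.

\subsection{Earlier upper bounds}
The first upper bound was $n-2$, for $n\ge 4$ \cite[Theorem 8.1]{AHMWW}. The
only earlier proof of Theorem \ref{bernoulli_thm} that we know is the original
one. Its core is a weighted inequality for words \cite[Lemma 3.4]{BS}, proved
by induction on length. Three reductions first remove short patterns. The
weights are then redistributed among the letters, and a comparison of what
each letter gives and receives identifies one that can be deleted without
lowering the total weight. The theorem follows by applying laws of large
numbers to the gaps between visits.

We keep from \cite{BS} the encoding by words, the reciprocal weights, the idea
of deleting all copies of a letter, and the series that produces the
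logarithm. The count of descents replaces the induction, the reductions, and
the redistribution. Working with expectations removes the need for
almost-sure limits.

\subsection{Related arguments}
Obtaining a sum of reciprocals from a random ordering is a classical device.
We borrow it from the well-known proof of the Caro--Wei bound on the
independence number of a graph, which keeps each vertex that precedes all of
its neighbors; see \cite{AS}. That bound can also be proved by deleting one
well-chosen vertex at a time, and the two proofs are related much as ours is
related to that of \cite{BS}.

\section{Proofs of Theorems \ref{bernoulli_thm} and \ref{complete_thm}}
\label{proofs}

\subsection{Preliminaries}
In each round the walkers move in the order $1,\dots,k$. So if $i<j$, walker
$i$ makes its move of round $t+1$ while walker $j$ still holds its position
from round $t$. This explains the second condition below.

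\begin{defn}\label{coupling_defn}
A \emph{$1$-avoidance coupling of $k$ Bernoulli($p$) walkers} consists of
sequences $(X_i(t))_{t\ge1}$, $1\le i\le k$, on one probability space, such
that
\begin{itemize}
\item[(i)] each sequence is i.i.d.~Bernoulli($p$);
\item[(ii)] almost surely, if $X_j(t)=1$ and $i<j$, then $X_i(t)=X_i(t+1)=0$.
\end{itemize}
\end{defn}

We will record a coupling as a word whose $t$-th entry names the walker in
state $1$ in round $t$, with $0$ standing for nobody. A \emph{descent} of a
word is a pair of adjacent entries $xy$ with $x>y$.

\begin{defn}
A word $w_1\cdots w_T$ over $\{0,1,\dots,k\}$ is \emph{permissible} if the
second entry of every descent is $0$. A \emph{return} is a pair of positions
$(s,t)$ with $t\ge s+2$ such that $w_s=w_t\ne0$ and $w_u\neq w_s$ for all
$s<u<t$. Its \emph{gap} is $t-s-1$.
\end{defn}

\begin{lemma}\label{key_lemma}
If a permissible word has $Z$ zeros, then
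\[
\sum_{\textup{returns }(s,t)}\frac{1}{t-s-1}\le Z .
\]
\end{lemma}

\begin{proof}
Put the letters $1,\dots,k$ in a uniformly random order. Erase the word one
entry at a time: first the zeros, then all copies of the first letter in this
order, then all copies of the second, and so on, taking equal entries from
left to right. No step increases the number of descents. This is clear for an
entry at either end, and when $xyz$ becomes $xz$ it holds because $x>z$ forces
$x>y$ or $y>z$. Call a step a \emph{collapse} if it turns $xyx$ into $xx$,
where $y\ne x$. A collapse lowers the number of descents by one. The word
starts with at most $Z$ descents, so there are at most $Z$ collapses.

Now take a return $(s,t)$ with gap $b$, and let $i=w_s$. One of the $b$ entries
between $s$ and $t$ is $0$, since otherwise $i\le w_{s+1}\le\dots\le w_t=i$
and these entries would all equal $i$. Hence at most $b$ distinct nonzero
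letters occur among $w_s,\dots,w_t$, and with probability at least $1/b$ the
letter $i$ comes last among them in our order. In that event, all entries
between $s$ and $t$ are erased while $w_s$ and $w_t$ remain, and the step
erasing the last of them is a collapse. It makes the original positions $s$
and $t$ adjacent, so different returns give different collapses. The expected
number of collapses is therefore at least the sum in the statement.
\end{proof}

For example, let $k=3$ and suppose the random order is $1,3,2$. The word
$1230130202$ passes through the following stages.
\[
\begin{array}{l|cccc}
 & \text{start} & 0\text{ erased} & 1\text{ erased} & 3\text{ erased}\\ \hline
\text{word} & 1230130202 & 1231322 & 23322 & 222\\
\text{descents} & 3 & 2 & 1 & 0
\end{array}
\]
The three collapses come from the returns $(8,10)$, $(3,6)$, and $(2,8)$.

\begin{remark}
Equality holds in Lemma \ref{key_lemma} for the word
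$1\,2\cdots k\,0\,1\,2\cdots k$. Also, the probability in the proof is exactly
$1/d$, where $d$ is the number of distinct symbols, including $0$, strictly
between $s$ and $t$. So the same argument proves \cite[Lemma 3.4]{BS}, which
has $d$ in place of the gap.
\end{remark}

\subsection{Proof of Theorem \ref{bernoulli_thm}}
Set $w_t=i$ if $X_i(t)=1$, and $w_t=0$ if there is no such $i$. By (ii), the
word $w_1\cdots w_T$ is almost surely well defined and permissible. By (i),
its expected number of zeros is $T(1-kp)$. For $b\ge1$, the pair $(s,s+b+1)$
is a return exactly when one of the $k$ sequences reads $1,0,\dots,0,1$ from
round $s$ to round $s+b+1$. These $k$ events are disjoint, and each has
probability $p^2(1-p)^b$. There are $T-b-1$ choices of $s$, so taking
expectations in Lemma \ref{key_lemma} and dividing by $T$ gives
\[
1-kp\ \ge\ kp^2\sum_{b=1}^{T-2}\Big(1-\frac{b+1}{T}\Big)\frac{(1-p)^b}{b}.
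\]
As $T\to\infty$, the sum increases to $\sum_{b\ge1}(1-p)^b/b=-\log p$. Thus
$kp(1-p\log p)\le1$. \qed

\subsection{Proof of Theorem \ref{complete_thm}}
The reductions here are those of \cite{AHMWW,BS}. Let $(W_i(t))_{t\ge0}$,
$1\le i\le k$, be an avoidance coupling. That is, each $W_i$ is a simple
random walk, and almost surely $W_j(t)\notin\{W_i(t),W_i(t+1)\}$ for all $i<j$
and all $t$.

If the graph is $K_n$, replace each $W_i(t)$ by $W_i(\xi_1+\dots+\xi_t)$,
where $\xi_1,\xi_2,\dots$ are i.i.d.~Bernoulli($1-1/n$) and independent of the
walkers. In each round either everyone pauses or everyone moves as before, so
there are still no collisions. Each walker now steps to any given vertex,
including its own, with probability $1/n$. We may therefore assume that the
graph is $K_n^*$.

Fix a vertex $v$. The indicators of the events $\{W_i(t)=v\}$, $t\ge1$, form a
$1$-avoidance coupling with $p=1/n$. By Theorem \ref{bernoulli_thm},
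\[
k\le\frac{n^2}{n+\log n}=n-\log n+\frac{(\log n)^2}{n+\log n}<n-\log n+1,
\]
where the last step uses $\log n<\sqrt n$. Since $k$ is an integer,
$k\le\lceil n-\log n\rceil$. \qed

\end{document}
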